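\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\re}{Re}

\setlist[enumerate,1]{label={(\alph*)}}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[tm]{Remark}

\title[Almost complex structures of bounded geometry]{The space of almost complex structures of bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
The basic estimates for $J$-holomorphic curves in a noncompact symplectic manifold hold when $J$ has bounded geometry. Groman and Solomon asked about the connected components of the space of such $J$. We show that this space can have continuum many path components. This happens for an infinite cyclic cover of a closed K\"ahler threefold, and for standard $\C^2$ with a Lagrangian boundary condition. On the other hand, the space is weakly contractible if the manifold and the Lagrangian are convex or cylindrical at infinity.
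\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $(M,\omega)$ be a connected symplectic manifold and let $L\subset M$ be a properly embedded Lagrangian submanifold, possibly empty or disconnected. If $M$ is compact, the almost complex structures tamed by $\omega$ form a contractible space \cite{Gr}. This is the reason that counts of $J$-holomorphic curves do not depend on $J$. If $M$ is not compact, $J$ has to be restricted at infinity, and the customary restriction is that its geometry be bounded.

For a tame $J$, write $g_J(v,w)=\frac12(\omega(v,Jw)+\omega(w,Jv))$. Let $R$ be the curvature of $g_J$ and $B$ the second fundamental form of $L$. Given $K\geq2$, we say that $J$ is \textbf{$K$-bounded} if the following hold.
\begin{enumerate}
\item The metric $g_J$ is complete, and $J$ is compatible with $\omega$ along $L$.
\item The tensors $\nabla^jR$, $\nabla^{j+1}J$ and $\nabla^jB$ have norm at most $K$ for $j=0,1,2$, and the injectivity radius of $M$ is at least $1/K$.
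\item For all $x,y\in L$ we have $d_M(x,y)\geq K^{-1}\min\{1,d_L(x,y)\}$.
\end{enumerate}
Groman and Solomon \cite[Theorem 1.1]{GS} prove the gradient and cylinder inequalities for $J$-holomorphic curves under these hypotheses. They ask about the topology of the space of all $J$ satisfying them, and in particular when two such $J$ lie in the same component.

The present paper takes up this question. Give the set of $K$-bounded structures the topology of $C^\infty$ convergence on compact sets. Denote by $\cJ(M,L)$ the union of these sets over all $K$, with the direct limit topology, and write $\cJ(M)$ if $L$ is empty. Thus a path in $\cJ(M,L)$ is a $C^\infty_{loc}$-continuous path along which one constant $K$ suffices. The metrics along it need not be equivalent to one another.

\begin{tm}\label{tmClosed}
For each $n\geq3$ there is a K\"ahler manifold $(M,\omega)$ of real dimension $2n$, which is an infinite cyclic cover of a closed K\"ahler manifold, such that $\cJ(M)$ has continuum many path components.
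\end{tm}

\begin{tm}\label{tmLag}
For each $n\geq2$ there is a properly embedded union of disjoint Lagrangian tori $L$ in standard $\C^n$ such that $\cJ(\C^n,L)$ has continuum many path components.
\end{tm}

\begin{tm}\label{tmLoop}
There is a K\"ahler blow-up $M$ of $\C^2$ at a discrete set of points such that $\cJ(M)$ contains a noncontractible loop.
\end{tm}

In the other direction, we have a condition which guarantees that any two bounded structures lie in the same component. The terms are explained in Definition~\ref{dfConvex}.

\begin{tm}\label{tmConvex}
Suppose $(M,L)$ is convex or cylindrical at infinity. Then every map from a compact space to $\cJ(M,L)$ is homotopic to a constant map.
\end{tm}

Theorem~\ref{tmConvex} covers Liouville manifolds of finite or infinite type with conical Lagrangians, as well as products of closed manifolds with $\C$ or $T^*S^1$. An open surface which carries a bounded structure has ends of infinite area, so it is a Liouville manifold by \cite{GSh}. Hence, for $L=\emptyset$, the dimension in Theorem~\ref{tmLoop} is the lowest possible.

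Some uniformity along paths is needed for the question to have content. Without it, one can pass from $J$ to $J'$ by changing $J$ on larger and larger compact sets. Theorems~\ref{tmClosed}--\ref{tmLoop} use very little of it. The structures we exhibit are compatible with $\omega$ and satisfy bounds on derivatives of all orders, whereas the homotopies we exclude are all those along which the monotonicity inequality holds uniformly. So these theorems hold for the other usual definitions of bounded geometry as well. See Remark~\ref{remDefs}.

Earlier results concern structures with equivalent metrics. In that setting connectedness was proved by Lu \cite{Lu}, and contractibility with control on curvature and injectivity radius by Choi and Oh \cite{CO}. Groman \cite{G1} considered it unlikely that structures with inequivalent metrics can be joined through bounded ones. He proved invariance of Floer theory by joining them through the larger class of intermittently bounded structures. Connectedness and contractibility are still left undecided in \cite{G2}. Theorem~\ref{tmClosed} shows that an enlargement such as that of \cite{G1} cannot be avoided, while Theorem~\ref{tmConvex} shows that inequivalence of the metrics is not by itself an obstruction.

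The obstruction we use is the following. For a $K$-bounded structure, the area of a nonconstant holomorphic sphere or disk is bounded below in terms of $K$. We construct bounded structures $J,J',$ and a sequence of homology classes with areas tending to zero, such that every path from $J$ to $J'$ produces holomorphic curves at least as small as each of these classes. The difficulty lies in keeping $J$ and $J'$ themselves bounded. In Theorem~\ref{tmClosed}, all the small classes live in a single K3 surface with a fixed symplectic form. We place the class of this form on the stable line of a hyperbolic isometry of the K3 lattice. Iterating the isometry then leads to smaller and smaller $(-2)$-classes along paths which stay in a compact part of the moduli space. See Section~\ref{secK3}.

The local phenomena are known. Counting $(-2)$-curves in families goes back to Kronheimer \cite{Kr}; see also \cite{BL,Sm}. Seidel \cite{Se} observed that the square of a Dehn twist becomes trivial once its sphere is given a small area, and McDuff \cite{Mc} gave the first examples of symplectic forms which become isotopic after a small deformation. The dynamics of the isometry group on symplectic classes is studied in \cite{AV}. The tori in Theorem~\ref{tmLag} are small deformations of the Clifford and Chekanov tori \cite{Ch}, and the wall between them is described in \cite{EP,Au}.

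All our examples have classes of arbitrarily small positive area. We do not know whether $\cJ(M,L)$ is connected when the periods of $\omega$ on $H_2(M,L)$ are discrete. Nor do we know whether $\cJ(M)$ can be disconnected in dimension four.

\section{Curves of small area}
\subsection{Conventions}\label{secConv}
All almost complex structures are smooth and tamed by $\omega$. A \textbf{family} is a $C^\infty_{loc}$-continuous map $p\mapsto J_p$ from a compact space. It is \textbf{bounded} if all $J_p$ are $K$-bounded for a single $K$. Bounded families are exactly the continuous maps from compact spaces to $\cJ(M,L)$. The area of a $J$-holomorphic map $u$ is $\int u^*\omega$. It equals both the area and the energy of $u$ with respect to $g_J$. We write $D^k$ for the closed unit ball in $\R^k$, and $D=D^2\subset\C$.

Fix a compatible structure $J_*$. At each point, the map
\[
J\mapsto (J+J_*)^{-1}(J-J_*)
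\]
identifies the tame structures with a convex open subset of a vector space, and the compatible ones with a convex subset of it. This is due to S\'evennec; see \cite{Aud}. We use this identification to form convex combinations of almost complex structures, with coefficients depending on the point of $M$. In particular, families can be cut off, smoothed and extended.

\subsection{The area gap}
We begin with the monotonicity inequality. We include a proof, since the definition of $K$-boundedness does not bound the norm of $\omega$.

\begin{lm}\label{lmMono}
For each $K$ there is an $r\in(0,1)$ with the following property. Suppose the closed unit ball of $g_J$ about $x$ is compact, that $|R|,|\nabla J|\leq K$ on this ball, and that the injectivity radius at $x$ is at least $1/K$. Let $u$ be a nonconstant $J$-holomorphic map from a compact connected Riemann surface. Suppose $u$ passes through $x$ and sends the boundary, if any, to the complement of $B_r(x)$. Then the part of $u$ in $B_r(x)$ has area at least $r^2$.
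\end{lm}
\begin{proof}
Let $d=d(x,\cdot)$, let $f=d^2/2$ and let $\lambda=-\frac12df\circ J$. Then $|\lambda|\leq d/2$. By Hessian comparison there is a $C=C(K)$ such that for small $d$,
\[
d\lambda(v,Jv)\geq\tfrac12\big(\hess f(v,v)+\hess f(Jv,Jv)\big)-Kd|v|^2\geq(1-Cd)|v|^2.
\]
Let $a(s)$ be the area of $u$ in $B_s(x)$ and $\ell(s)$ the length of $u$ in $\partial B_s(x)$. By Stokes' theorem and the coarea formula, for almost all $s\leq r$,
\[
(1-Cs)a(s)\leq\frac s2\ell(s)\leq\frac s2a'(s).
\]
The function $a$ is increasing and $\liminf_{s\to0}a(s)/s^2\geq\pi$. Integrating, we get $a(r)\geq\pi e^{-2Cr}r^2$, which is at least $r^2$ for small $r$.
\end{proof}

\begin{df}\label{dfGap}
A family $(J_p)$ has \textbf{area gap} $\hbar>0$ if for each compact $Z\subset M$ there is a compact $Z'\supset Z$ as follows. Let $J$ agree with some $J_p$ on $Z'$. Then every nonconstant $J$-holomorphic sphere meeting $Z$, and every nonconstant $J$-holomorphic disk with boundary in $L\cap Z$, has area at least $\hbar$.
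\end{df}

\begin{lm}\label{lmGap}
Every bounded family has an area gap.
\end{lm}
\begin{proof}
Let $Z'$ be the closure of the union over $p$ of the $2$-neighborhoods of $Z$ with respect to $g_{J_p}$. This set is compact. Indeed, the closed $4$-neighborhood of $Z$ for $g_{J_q}$ is compact, and it contains the $2$-neighborhood for $g_{J_p}$ when $p$ is near $q$.

Let $J$ agree with $J_p$ on $Z'$. A nonconstant sphere meeting $Z$ has area at least $r^2$ by Lemma~\ref{lmMono}. So does a disk with boundary in $Z$ which reaches distance $1$ from $Z$. Any other disk $u$ with boundary in $L\cap Z$ is $J_p$-holomorphic. Regard it as a map from the upper half-plane. By \cite[Theorem 1.1]{GS} there are $c_1,\delta_1>0$ such that, if $u$ has area $E<\delta_1$, then $|du|^2\leq c_1E/s^2$ on the half-disk of radius $s$, for every $s$. In that case $u$ is constant. The constants can be taken independent of $p$, since otherwise the cited theorem would fail for the disjoint union of a sequence of the $(M,L,J_p)$. So we may take $\hbar=\min\{r^2,\delta_1\}$.
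\end{proof}

\begin{rem}\label{remDefs}
Lemma~\ref{lmGap} is the only property of bounded homotopies used in the proofs of Theorems~\ref{tmClosed}--\ref{tmLoop}. It holds as well for families which are tame in the sense of Sikorav with uniform constants, by the monotonicity inequalities \cite[Propositions 4.3.1 and 4.7.2]{Si}.
\end{rem}

\subsection{Crossing a wall}
In this subsection, $\dim M=2n$ and $\cJ(M,L)$ contains a compatible structure $J_*$.

\begin{df}\label{dfTest}
A \textbf{test} is a triple $(k,A,Y)$ with $\omega(A)>0$ of one of the following types.
\begin{enumerate}
\item\label{testA} $k=1$, the class $c_1(M)$ vanishes on $\pi_2(M)$, the class $A\in H_2(M;\Z)$ is primitive, and $Y\subset M$ is a compact $3$-manifold without boundary.
\item\label{testB} $k=2$ and $n=2$, the class $A\in H_2(M;\Z)$ is primitive with $c_1(A)=0$, and $Y\subset M$ is a compact surface without boundary.
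\item\label{testC} $k=1$, the form $\omega$ is exact, and $Y$ is an embedded circle in a compact component $L'$ of $L$. The class $A\in H_2(M,L';\Z)$ has Maslov index zero, and $\omega(A)$ is the least positive value of $\omega$ on $H_2(M,L';\Z)$.
\end{enumerate}
\end{df}

In types \ref{testA} and \ref{testB}, a \textbf{curve} is a sphere with a marked point $z_0$. In type \ref{testC}, it is a disk with boundary on $L'$ and a boundary marked point $z_0$. Curves are taken up to reparametrizations fixing $z_0$. A \textbf{solution} for a family $(J_p)$ is a pair $(p,u)$, where $u$ is a nonconstant $J_p$-holomorphic curve of area at most $\omega(A)$ with $u(z_0)\in Y$.

For a smooth family over a $k$-manifold, the solutions in class $A$ have expected dimension zero. Indeed, for spheres and disks respectively, it is
\[
k+(2n-6)+2-(2n-\dim Y)\qquad\text{and}\qquad 1+(n-3)+1-(n-1).
\]
So such a solution is \textbf{regular}, meaning cut out transversally, if and only if all its first order deformations are infinitesimal reparametrizations fixing $z_0$.

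\begin{df}\label{dfOdd}
A smooth family $(J_p)_{p\in D^k}$ is \textbf{odd} for the test $(k,A,Y)$ if there is a compact $Z'\subset M$ as follows. Every smooth family which agrees with $(J_p)$ on $Z'$ has a finite odd number of solutions. Moreover, all of them are regular embedded curves in class $A$ over interior points of $D^k$.
\end{df}

\begin{tm}\label{tmParity}
Let $(J_p)_{p\in D^k}$ be odd for the test $(k,A,Y)$. Then no family $(J'_p)_{p\in D^k}$ with the same boundary values has an area gap $\hbar>\omega(A)$.
\end{tm}
\begin{proof}
Suppose there is such a family. Glue the two families to a family over $S^k=D^k_+\cup D^k_-$, with $(J_p)$ over $D^k_+$. Let $Z=Y$ in types \ref{testA} and \ref{testB}, and $Z=L'$ in type \ref{testC}. Choose a compact $Z'$ which serves in Definition~\ref{dfOdd} for $(J_p)$ and in Definition~\ref{dfGap} for $(J'_p)$. Cut off the family over $S^k$ so that it is unchanged on $Z'$ and equals $J_*$ outside a larger compact set. The result has no solutions over $D^k_-$ and an odd number over $D^k_+$.

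By a stable solution we mean a stable map of genus zero in class $A$, with a disk component in type \ref{testC}, whose marked point goes to $Y$. All families below equal $J_*$ outside a fixed compact set, up to an arbitrarily small perturbation with compact support. So by Lemma~\ref{lmMono} their stable solutions lie in a fixed compact set $Z''$, and Gromov compactness applies to them.

A stable solution has a nonconstant component meeting $Y$, and this component is a solution. Over $S^k$, it therefore has area $\omega(A)$ and is the whole stable map. So stable solutions occur over only finitely many points of $S^k$, all interior to $D^k_+$. The absence of stable solutions is an open condition. Hence we may make the family smooth on $S^k$, by a small change away from these points, without changing the set of stable solutions.

Extend the family smoothly over $D^{k+1}$, equal to $J_*$ outside a compact set. Perturb it generically over the interior of $D^{k+1}$ and a compact neighborhood of $Z''$. Then simple curves in $Z''$, and configurations of distinct simple spheres in $Z''$ with incidence conditions, are cut out transversally \cite[Chapters 3 and 6]{MS}. We claim that every stable solution is a simple curve with smooth domain.

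In type \ref{testC} there are no nonconstant spheres, and a disk of minimal area cannot break. It is simple by Lazzarini's decomposition theorem \cite{La}, according to which the class of a disk that is not simple is a sum of at least two classes of nonconstant disks.

In type \ref{testA} all components have Chern number zero. The same is true in type \ref{testB}. Indeed, simple spheres of Chern number $c<0$ have expected dimension $1+2c<0$ in a three parameter family, and the Chern numbers of the components add up to zero. If all nonconstant components have the same image, then there is only one and it is simple, since $A$ is primitive. Otherwise there is a simple sphere meeting $Y$ and a second simple sphere meeting the first. Such configurations have expected dimension
\[
1+(2n-6)+4-2n=-1,
\]
so they do not occur. This proves the claim.

It follows that the stable solutions over $D^{k+1}$ form a compact one dimensional manifold, whose boundary is the set of stable solutions over $S^k$. But this set has an odd number of elements.
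\end{proof}

\section{The examples}
For subsets $S,S'\subset\N$, for $m\in\N$ and for $t\in[0,1]$, write
\[
t_m=(1-t)\mathbf 1_S(m)+t\,\mathbf 1_{S'}(m).
\]
To prove Theorems~\ref{tmClosed} and~\ref{tmLag}, we construct bounded compatible structures $J_S$, indexed by $S\subset\N$, and a smooth path from $J_S$ to $J_{S'}$ for each pair $S,S'$. We show that for all large $m\in S'\setminus S$ this path is odd for a test of area $\epsilon_m$, where $\epsilon_m\to0$. By Lemma~\ref{lmGap} and Theorem~\ref{tmParity}, the structures $J_S$ and $J_{S'}$ then lie in different path components whenever the symmetric difference of $S$ and $S'$ is infinite. This gives continuum many components.

\subsection{Covers of closed K\"ahler manifolds}
We need the following theorem, whose proof is postponed to Section~\ref{secK3}.

\begin{tm}\label{tmK3}
There are a K\"ahler K3 surface $(X,\omega_X,I_*)$, primitive classes $A_m\in H_2(X;\Z)$, and smooth families $(I^m_z)_{z\in D}$ of complex structures compatible with $\omega_X$, with the following properties.
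\begin{enumerate}
\item The numbers $\epsilon_m=\omega_X(A_m)$ are positive and tend to zero.
\item\label{K3b} For $z$ near $1$ we have $I^m_z=I_*$.
\item\label{K3c} The K\"ahler manifolds $(X,\omega_X,I^m_z)$, with $m\in\N$ and $|z|=1$, are isomorphic to members of a single compact family.
\item\label{K3d} A nonconstant $I^m_z$-holomorphic sphere of area at most $\epsilon_m$ exists if and only if $z=0$. It is unique up to reparametrization, is embedded, and represents $A_m$.
\item\label{K3e} If $(\dot z,\xi)$ is a first order deformation of this sphere in the family, then $\dot z=0$ and $\xi$ is tangent to the sphere.
\end{enumerate}
\end{tm}

\begin{proof}[Proof of Theorem~\ref{tmClosed}]
Take a closed surface of genus two and an infinite cyclic cover to which one of the two handles lifts. Choose the metric so that this handle contains a nonseparating flat cylinder. Let $H_m$, $m\in\N$, be distinct lifts of the handle. Replace the cylinder in $H_m$ by a longer one, $C_m=[0,R_m]\times S^1$, of the same circumference. The lengths $R_m$ are chosen below. Call the resulting surface $\Sigma$. It is complete, and its geometry is bounded independently of the $R_m$. Both its ends have infinite area, so it is symplectomorphic to the original cover by \cite{GSh}. Let $c_m\subset H_m$ be an embedded loop which meets $C_m$ in a single segment $[0,R_m]\times\{\theta_0\}$.

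Let $N=\Sigma\times T^{2n-6}$ with the product K\"ahler structure $(\omega_N,j)$, and let
\[
M=X\times N,\qquad\omega=\omega_X\oplus\omega_N.
\]
As a symplectic manifold, $M$ is an infinite cyclic cover of a closed K\"ahler manifold. The class $c_1(M)$ vanishes on $\pi_2(M)=\pi_2(X)$.

Given $S,S',$ define $J_t=I(t,b)\oplus j$ at the point $(x,b)\in X\times N$. Here, if $b$ lies over $(s,\theta)\in C_m$, we put
\begin{equation}\label{eqz}
I(t,b)=I^m_{z},\qquad z=1+t_m\big(e^{2\pi is/R_m}-1\big),
\end{equation}
and otherwise we put $I(t,b)=I_*$. This is a smooth path of compatible structures by Theorem~\ref{tmK3}\ref{K3b}. Its initial point depends only on $S$. We denote it by $J_S$, so the final point is $J_{S'}$.

In the definition of $J_S$, only values of $z$ with $|z|=1$ occur. Fix $m$ and let $R_m\to\infty$. Then over each ball of radius two in $N$ meeting $C_m\times T^{2n-6}$, the structure $J_S$ approaches a product $I^m_z\oplus j$ in $C^\infty$, uniformly in the ball. By Theorem~\ref{tmK3}\ref{K3c}, the geometry of these products is bounded independently of $m$ and $z$. So if the $R_m$ are large enough, the metric of $J_S$ has injectivity radius bounded below, and its curvature and $J_S$ have bounded covariant derivatives of every order. It is complete because $M\to N$ is proper and does not increase lengths. Thus $J_S\in\cJ(M)$.

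Let $m\in S'\setminus S$, so $t_m=t$. Since $A_m$ is primitive, there is a closed surface $Y_X\subset X$ which meets the sphere of Theorem~\ref{tmK3}\ref{K3d} transversally in an odd number of points. Fix $o\in T^{2n-6}$ and put $Y=Y_X\times c_m\times\{o\}$. We show that for large $m$ the path $(J_t)$ is odd for the test $(1,A_m,Y)$.

Let $Z'$ be the product of $X$ with the closed unit neighborhood of $c_m\times\{o\}$. Consider a solution $(t,u)$ for a family agreeing with $(J_t)$ on $Z'$, and let $b\in N$ be the projection of $u(z_0)$. On $Z'$ the projection to $N$ is holomorphic and does not increase area. Let $r$ be the constant of Lemma~\ref{lmMono} for $N$, and assume $\epsilon_m<r^2$. For generic $r'$ slightly larger than $r$, consider the component containing $z_0$ of $u^{-1}(X\times\overline{B_{r'}(b)})$. By Lemma~\ref{lmMono}, the projection of $u$ is constant on this component. So the component has no boundary, and $u$ lies in $X\times\{b\}$.

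By Theorem~\ref{tmK3}\ref{K3b} and \ref{K3d}, the point $b$ lies over $C_m$ and $z=0$ in equation~\eqref{eqz}. This happens only for $(t,s)=(1/2,R_m/2)$. So the solutions correspond to the points where $Y_X$ meets the sphere, and their number is odd.

It remains to check regularity. Let $(\tau,\xi_X,\xi_N)$ be a first order deformation of a solution, $\tau$ being the variation of $t$. The component $\xi_N$ is a holomorphic map from the sphere to $T_bN$, so it is constant. By the incidence condition, $\xi_N=\sigma\partial_s$ for some $\sigma\in\R$. Then $\xi_X$ is a first order deformation in $X$ with
\[
\dot z=\tau\,\partial_tz+\sigma\,\partial_sz=-2\tau-\frac{\pi i}{R_m}\sigma.
\]
By Theorem~\ref{tmK3}\ref{K3e}, we have $\tau=\sigma=0$ and $\xi_X$ is tangent to the sphere. At $z_0$ it is also tangent to $Y_X$, so it vanishes there. Thus the solution is regular.
\end{proof}

\subsection{Lagrangian tori}
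\begin{proof}[Proof of Theorem~\ref{tmLag}]
Let $w_1,\ldots,w_n$ be the coordinates on $\C^n$ and let $J_0$ be the standard complex structure. For $t\in[0,1]$, let $\Gamma_t\subset\C$ be the circle with center $t$ enclosing area $1$. It passes through the origin only for $t=t_*:=\pi^{-1/2}$. For $\epsilon\in(0,1]$, let $T(t,\epsilon)$ be the embedded torus consisting of the points
\begin{equation}\label{eqTorus}
\Big(\sqrt{|\zeta|^2+\epsilon/\pi}\;e^{i\theta},\ \zeta e^{-i\theta},\ w_3,\ldots,w_n\Big)
\end{equation}
with $\theta\in\R/2\pi\Z$, $\zeta\in\Gamma_t$ and $w_3,\ldots,w_n\in\Gamma_0$. Write $\lambda_w=\frac12\operatorname{Im}(\bar w\,dw)$. The standard primitive $\sum_l\lambda_{w_l}$ pulls back to
\[
\frac{\epsilon}{2\pi}d\theta+\lambda_\zeta+\lambda_{w_3}+\dots+\lambda_{w_n}.
\]
So $T(t,\epsilon)$ is Lagrangian, and its periods $\epsilon,1,\ldots,1$ do not depend on $t$. Therefore $t\mapsto T(t,\epsilon)$ extends to a Hamiltonian isotopy. We take it to be supported in a fixed ball containing all the tori.

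Let $\epsilon_m=1/(m+1)$. Take translates of the ball, indexed by $m\in\N$, at distance at least $1$ from each other. In the $m$th one place a translate $L_m$ of $T(0,\epsilon_m)$ and the corresponding isotopy $\psi^m_t$. Put
\[
L=\bigcup_mL_m,\qquad\Psi_t=\prod_m\psi^m_{t_m},\qquad J^t=\Psi_t^*J_0.
\]
The initial point of the path $(J^t)$ depends only on $S$. We denote it by $J_S$, so the final point is $J_{S'}$.

For $t=0$ and $t=1$ the circle $\Gamma_t$ misses the origin. So for these values, formula~\eqref{eqTorus} defines a smooth family of embedded tori over the closed interval $0\leq\epsilon\leq1$. Now $\Psi_0$ is an isomorphism from $(\C^n,J_S,L)$ to $(\C^n,J_0,\Psi_0(L))$. The components of $\Psi_0(L)$ are translates of members of these two compact families, and their mutual distances are at least $1$. Hence $J_S\in\cJ(\C^n,L)$.

Let $m\in S'\setminus S$ and abbreviate $\epsilon=\epsilon_m$. Each $J^t$ is flat, complete and K\"ahler. Let $Z'$ be the union over $t$ of the closed $2$-neighborhoods of $L_m$. For large $m$, Lemma~\ref{lmMono} shows that a disk of area at most $\epsilon$ with boundary on $L_m$, holomorphic for a structure agreeing with $J^t$ on $Z'$, stays in $Z'$. Applying $\Psi_t$ and a translation, we are reduced to studying $J_0$-holomorphic disks with boundary on $T(t,\epsilon)$.

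Let $u$ be such a disk, nonconstant and of area at most $\epsilon$. On the torus we have $w_1w_2=\zeta\sqrt{|\zeta|^2+\epsilon/\pi}$, and the right hand side is an orientation preserving diffeomorphism of the $\zeta$-plane fixing the origin. So each of the holomorphic functions $w_1w_2,w_3,\ldots,w_n$ maps the boundary of the disk to an embedded loop. By the argument principle, the degrees $d_2,\ldots,d_n$ of these boundary maps are nonnegative, and degree zero forces the function to be constant. Let $d_1\geq0$ be the number of zeros of $w_1$. The area of $u$ is
\[
\epsilon d_1+d_2+\dots+d_n.
\]
As $\epsilon<1$, we conclude that $d_1=1$ and that $w_1w_2,w_3,\ldots,w_n$ are constant. Since $w_1$ has a zero, $w_2\equiv0$. So $t=t_*$ and, after reparametrization,
\begin{equation}\label{eqDisk}
u(x)=\big(\sqrt{\epsilon/\pi}\,x,\ 0,\ w_3,\ldots,w_n\big),\qquad x\in D.
\end{equation}
Let $A$ be the class of these disks. Along the boundary, the tangent space of the torus is the sum of $ie^{i\theta}\R$, $ie^{-i\theta}\R$ and constant lines. So $A$ has Maslov index zero. Since $1/\epsilon$ is an integer, $\omega(A)=\epsilon$ is the least positive period. Let $Y$ be the circle in $T(t_*,\epsilon)$ on which $\theta=0$ and $w_3=\dots=w_n=\pi^{-1/2}$. Transported to $L_m$, these data form a test of type \ref{testC}. There is exactly one solution, given by \eqref{eqDisk} with $z_0=1$.

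Let $(\tau,\xi_1,\ldots,\xi_n)$ be a first order deformation of this solution. The $\xi_l$ are holomorphic functions on $D$. On the boundary, the variation of $\zeta$ is $x\xi_2(x)$. Linearizing $|\zeta-t|^2=1/\pi$ at $(\zeta,t)=(0,t_*)$ gives
\[
\re\big(x\xi_2(x)\big)=\tau,\qquad|x|=1.
\]
The left hand side is harmonic and vanishes at $0$. So $\tau=0$ and $\xi_2=0$. For $l\geq3$, the function $\xi_l$ has boundary values in a fixed line, so it is constant, and it vanishes by the incidence condition. Finally, $\xi_1$ is tangent to the circle $|w_1|^2=\epsilon/\pi$ along the boundary, and $\xi_1(1)=0$ by the incidence condition. So the deformation is an infinitesimal reparametrization fixing $z_0$. Thus the solution is regular and the path is odd.
\end{proof}

\subsection{A loop in dimension four}
\begin{proof}[Proof of Theorem~\ref{tmLoop}]
Let $(x,y)$ be the coordinates on $\C^2$. For $t\in D$, blow up $\C^2$ at the origin, and then at the point $(x,v)=(t,0)$ of the chart $y=xv$. This gives a holomorphic family of surfaces $\beta:X_t\to\C^2$. The maps
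\[
\phi_1=[x:y],\qquad\phi_2=[x(x-t):y]=[x-t:v]
\]
extend holomorphically to $X_t$, and $(\beta,\phi_1,\phi_2)$ embeds $X_t$ in $\C^2\times\PP^1\times\PP^1$. For $t\neq0$, the map $(\beta,\phi_2)$ is already an embedding.

Let $\chi$ be a cutoff function on $\C^2$ which equals $1$ on the ball of radius $2$ and is supported in the open ball of radius $3$. Put
\[
\omega_{t,\epsilon}=\omega_0+\frac{i}{2\pi}\partial\bar\partial\Big(a\chi\log\big(|x(x-t)|^2+|y|^2\big)+\epsilon\chi\log\big(|x|^2+|y|^2\big)\Big),
\]
where $\omega_0$ is the standard form. Over the ball of radius $2$ this extends smoothly to $X_t$ as $\beta^*\omega_0+a\phi_2^*\omega_{FS}+\epsilon\phi_1^*\omega_{FS}$, where $\omega_{FS}$ has area $1$. Fix $a>0$ small. Then for $t\in D$ and $0\leq\epsilon\leq a$, the form $\omega_{t,\epsilon}$ is K\"ahler unless $t=\epsilon=0$. The exceptional classes $E_1,E_2,$ have areas $a+\epsilon$ and $a$. For fixed $\epsilon>0$, Moser's argument gives a symplectic trivialization of the family over $D$ which is the identity outside the ball of radius $3$.

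Let $\epsilon_m=a/(m+1)$. Form $M$ from $\C^2$ by inserting the block with $\epsilon=\epsilon_m$ in place of the ball of radius $3$ about $(10m,0)$, for all $m\in\N$. Using the same parameter $t$ in all blocks, we get a smooth family $(J_t)_{t\in D}$ of compatible structures on $M$. Its restriction to $|t|=1$ is bounded, because the blocks then belong to the compact family of K\"ahler manifolds given by $|t|=1$ and $0\leq\epsilon\leq a$.

In the $m$th block, let $A=E_1-E_2$. This class is primitive, and has $c_1(A)=0$ and area $\epsilon_m$. For $t=0$ it is represented by the proper transform $C$ of the first exceptional curve. Let $Y$ be the second exceptional curve for $t=0$, which meets $C$ transversally in one point. By Lemma~\ref{lmGap} and Theorem~\ref{tmParity}, it suffices to show that $(J_t)$ is odd for $(2,A,Y)$ when $m$ is large.

Let $Z'$ be the part of $M$ over the closed ball of radius $5$ about $(10m,0)$. The metric is Euclidean between the radii $3$ and $5$. So for large $m$, by Lemma~\ref{lmMono}, a solution cannot reach radius $4$. It is thus a sphere in $X_t$, and is contracted by $\beta$. All irreducible curves contracted by $\beta$ have area at least $a$, except for $C\subset X_0$. So there is exactly one solution.

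Near $C$, write $\phi_2=[q:1]$. The functions $x,y,q,$ are holomorphic on the total space of the family near $C$ and vanish on $C$. Their variations $\dot x,\dot y,\dot q,$ under a first order deformation are holomorphic functions on $C$, hence constants. The relations $y=xv$ and $x-t=qv$ give
\[
\dot y=v\dot x,\qquad\dot x-\dot t=v\dot q,\qquad v\in\C.
\]
So $\dot x=\dot y=\dot q=\dot t=0$, and the deformation is tangent to $C$. It vanishes at the marked point since $Y$ is transverse to $C$. Thus the solution is regular.
\end{proof}

\section{Proof of Theorem~\ref{tmK3}}\label{secK3}
\subsection{Periods}
Let $\Lambda=U^3\oplus E_8(-1)^2$ be the K3 lattice. A \textbf{root} is an element of square $-2$. We identify homology with cohomology. Let $\cG$ be the manifold of pairs $(\kappa,P)$, where $\kappa\in\Lambda_\R$ has $\kappa^2=1$ and $P\subset\kappa^\perp$ is an oriented positive definite plane. For $e\in\Lambda$, denote by $|e|_{\kappa,P}$ the length of the orthogonal projection of $e$ to $\R\kappa\oplus P$. The quadratic form $2|e|^2_{\kappa,P}-e^2$ is positive definite. Consequently,
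\begin{equation}\label{eqFinite}
\#\Big\{e\in\Lambda\ \Big|\ e^2\geq-2,\ \min_{Q}|e|_{\kappa,P}\leq1\Big\}<\infty
\end{equation}
for every compact $Q\subset\cG$. Let $\cK\subset\cG$ be the set where $|e|_{\kappa,P}\neq0$ for all roots $e$. It is open by \eqref{eqFinite}.

We use the Torelli theorem and the surjectivity of the period map in the following form \cite[Chapter VIII, Sections 12 and 14]{BHPV}. There is a smooth family of marked K3 surfaces over $\cK$ such that, for the surface over $(\kappa,P)$, the class $\kappa$ is a K\"ahler class and $P$ is spanned by the real and imaginary parts of a holomorphic $2$-form. Every marked K3 surface with a K\"ahler class of square one occurs exactly once. Give each surface the Ricci flat K\"ahler form in the class $\kappa$ \cite{Y}. It depends smoothly on $(\kappa,P)$. Points in the same orbit of $O(\Lambda)$ give isomorphic K\"ahler manifolds.

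If $e$ is the class of an irreducible curve in the surface over $(\kappa,P)$, then $e\perp P$ and $e^2\geq-2$, and the area of the curve is $|e|_{\kappa,P}$.

Let $e_1,f_1$ and $e_2,f_2$ be the standard bases of two copies of $U$, and let $\nu$ be a root in $E_8(-1)$. Put
\[
\alpha=e_1-f_1,\qquad\alpha'=\nu+3f_1,\qquad\kappa_0=(e_2+f_2)/\sqrt2.
\]
Then $\alpha$ and $\alpha'$ are roots orthogonal to $\kappa_0$, and $\alpha\cdot\alpha'=3$. Let $\gamma\in O(\Lambda)$ be the reflection in $\alpha'$ followed by the reflection in $\alpha$. It fixes $\kappa_0$, and
\[
\gamma\alpha=8\alpha+3\alpha',\qquad\gamma\alpha'=-3\alpha-\alpha'.
\]
So the span of $\alpha,\alpha',$ contains an eigenvector $v$ with eigenvalue
\[
\mu=\frac{7-3\sqrt5}2\in(0,1).
\]
Since $\gamma$ is an isometry, $v^2=0$. Since the span is nondegenerate, $v\cdot\alpha\neq0$, and we normalize so that $v\cdot\alpha=1$. The classes $\kappa_s=\kappa_0+sv$ satisfy
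\begin{equation}\label{eqKappa}
\kappa_s^2=1,\qquad\kappa_s\cdot\alpha=s,\qquad\gamma\kappa_s=\kappa_{\mu s}.
\end{equation}
Write $\cK_s$ for the part of $\cK$ where $\kappa=\kappa_s$.

\subsection{A disk transverse to a wall}
The orthogonal complement of $\kappa_0$ and $\alpha$ has signature $(2,18)$. Choose in it an orthonormal pair of positive vectors $a_0,b_0$. For a generic choice, the only elements of $\Lambda$ orthogonal to $\kappa_0,a_0,b_0,$ are the multiples of $\alpha$. For small $s$, extend this pair smoothly to an orthonormal pair $a_s,b_s,$ orthogonal to $\kappa_s$ and $\alpha$. Let $\alpha_s=\alpha-s\kappa_s$ be the projection of $\alpha$ to $\kappa_s^\perp$. For small $z=x+iy$, put
\[
P(s,z)=\langle a_s+x\alpha_s,\ b_s+y\alpha_s\rangle,\qquad p(s,z)=(\kappa_s,P(s,z))\in\cG.
\]
Since $\alpha\cdot\alpha_s=-2-s^2$, the root $\alpha$ is orthogonal to $P(s,z)$ if and only if $z=0$.

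By \eqref{eqFinite}, there are $\rho,\eta>0$ such that for $|s|,|z|\leq\rho$,
\begin{equation}\label{eqEta}
e\in\Lambda\setminus\{0,\pm\alpha\},\quad e^2\geq-2\qquad\Rightarrow\qquad|e|_{p(s,z)}\geq\eta.
\end{equation}
In particular, $p(s,z)\in\cK$ unless $s=z=0$.

\begin{lm}\label{lmWall}
Let $0<s<\min\{\rho,\eta\}$. In the family of K3 surfaces over the disk $\{p(s,z)\,|\,|z|\leq\rho\}$ there is exactly one irreducible curve of area at most $s$. It lies over $z=0$ and is a smooth rational curve in the class $\alpha$. Every first order deformation $(\dot z,\xi)$ of it has $\dot z=0$ and $\xi$ tangent to the curve.
\end{lm}
\begin{proof}
By \eqref{eqEta}, an irreducible curve of area at most $s$ has class $\alpha$, so it lies over $z=0$. For $z=0$, the class $\alpha$ has type $(1,1)$ and positive area. By Riemann--Roch, it is represented by an effective divisor. Each component of this divisor has area at most $s$, hence class $\alpha$. So the divisor is an irreducible curve $C$ with $C^2=-2$. It is smooth and rational by adjunction, and it is unique because $C^2<0$.

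The given basis of $P(s,z)$ is orthonormal up to an error $O(|z|^2)$. So we can choose holomorphic $2$-forms $\Omega_z$, depending smoothly on $z$, with $[\Omega_z]=a_s+ib_s+z\alpha_s+O(|z|^2)$. Then
\begin{equation}\label{eqPeriod}
\int_\alpha\Omega_z=-(2+s^2)z+O(|z|^2).
\end{equation}
Trivialize the family smoothly. Given a first order deformation $(\dot z,\xi)$, choose maps $u_h$ such that $u_0$ parametrizes $C$ and $\partial_hu_h|_{h=0}=\xi$. Then $\bar\partial u_h=O(h^2)$ with respect to the complex structure over $h\dot z$. A form of type $(2,0)$ vanishes on complex lines, so $u_h^*\Omega_{h\dot z}=O(h^2)$. By \eqref{eqPeriod}, it follows that $\dot z=0$. Thus $\xi$ is holomorphic. It is tangent to $C$ since the normal bundle has degree $-2$.
\end{proof}

\subsection{Joining the disks}
The next lemma allows us to pass from the parameter $s$ to the parameter $\mu s$ with bounds independent of $s$.

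\begin{lm}\label{lmPath}
There is a compact set $Q\subset\cK$ as follows. For all small $s>0$, the set $Q$ contains the circle $\{p(s,z)\,|\,|z|=\rho\}$, and it contains a smooth path $\sigma_s$ in $\cK_{\mu s}$ from $\gamma p(s,\rho)$ to $p(\mu s,\rho)$.
\end{lm}
\begin{proof}
The oriented positive planes in $\kappa_0^\perp$ form a manifold with two components, which are exchanged by reversing orientation. The reflection in a root orthogonal to $\kappa_0$ fixes some positive plane in $\kappa_0^\perp$ pointwise, so it preserves both components. Hence so does $\gamma$. By \eqref{eqFinite}, the space $\cK_0$ is obtained from this manifold by removing a locally finite union of submanifolds of codimension two. So there is a smooth path $\sigma_0$ in $\cK_0$ from $\gamma p(0,\rho)$ to $p(0,\rho)$.

Let $Q\subset\cK$ be a compact neighborhood of the union of $\sigma_0$ and the circle $\{p(0,z)\,|\,|z|=\rho\}$. By \eqref{eqKappa}, the points $\gamma p(s,\rho)$ and $p(\mu s,\rho)$ both lie in $\cK_{\mu s}$. They tend to the endpoints of $\sigma_0$ as $s\to0$. Since $(\kappa,P)\mapsto\kappa$ is a fiber bundle, for small $s$ they are joined in their fiber by a path close to $\sigma_0$.
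\end{proof}

\begin{proof}[Proof of Theorem~\ref{tmK3}]
By Lemma~\ref{lmMono}, the areas of curves in the surfaces over $Q$ have a positive lower bound. Fix $s>0$ below this bound and small enough for Lemmas~\ref{lmWall} and~\ref{lmPath}. For $m\geq0$, put
\[
\epsilon_m=\mu^ms,\qquad A_m=\gamma^{-m}\alpha,\qquad F_m(z)=\gamma^{-m}p(\epsilon_m,\rho z),\quad z\in D.
\]
By \eqref{eqKappa}, all the disks $F_m$ lie in $\cK_s$, and $\kappa_s\cdot A_m=\epsilon_m$. Write $\hat Q=\bigcup_{l\geq0}\gamma^{-l}Q$. Every K\"ahler surface over $\hat Q$ is isomorphic to one over $Q$. The boundary of $F_m$ lies in $\hat Q$. Furthermore, $\gamma^{-m-1}\sigma_{\epsilon_m}$ is a path in $\cK_s\cap\hat Q$ from $F_m(1)$ to $F_{m+1}(1)$. Concatenating and reparametrizing, we get a smooth path $\tau_m$ in $\cK_s\cap\hat Q$ from $F_m(1)$ to $F_0(1)$.

We attach $\tau_m$ to the disk $F_m$ as a tail. Let $O$ be a small neighborhood of $1$ in $D$. Choose a smooth map $h:(D,\partial D)\to(D,\partial D)$ which is the identity outside $O$, maps $O$ into $O$, and sends a smaller neighborhood $O'$ of $1$ to the point $1$. Choose a smooth function $\chi:D\to[0,1]$ supported in $O'$ with $\chi(1)=1$. Define $\Phi_m:D\to\cK_s$ to be $F_m\circ h$ outside $O'$ and $\tau_m\circ\chi$ on $O'$. Then $\Phi_m$ is smooth, it agrees with $F_m$ outside $O$, and
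\[
\Phi_m(1)=F_0(1),\qquad\Phi_m(\partial D)\subset\hat Q.
\]
By Lemma~\ref{lmWall} and the choice of $s$, the surfaces over $\Phi_m(O)$ contain no curves of area at most $\epsilon_m$.

Let $(X,\omega_X,I_*)$ be the surface over $F_0(1)$. The K\"ahler forms in the family pulled back by $\Phi_m$ all have class $\kappa_s$. By Moser's argument, this family is symplectically trivial over $D$. Choosing the trivialization to be the identity over $1$, we obtain complex structures $I^m_z$ on $X$, compatible with $\omega_X$, with $I^m_1=I_*$. Replacing $I^m_z$ by $I^m_{h(z)}$, we arrange \ref{K3b}. Part \ref{K3c} holds because $\Phi_m(\partial D)\subset\hat Q$. Parts \ref{K3d} and \ref{K3e} follow from Lemma~\ref{lmWall}. Finally, $A_m$ is primitive since it is a root.
\end{proof}

\section{Proof of Theorem~\ref{tmConvex}}
\subsection{Stretching}
\begin{df}\label{dfConvex}
Let $W_0\subset M$ be a compact domain with smooth boundary. Let $V$ be a vector field on a neighborhood of the closure of $M\setminus W_0$ which is tangent to $L$, points out of $W_0$ along $\partial W_0$, and satisfies $\mathcal L_V\omega=c\omega$ for a constant $c$. Suppose its flow $\varphi_s$ is defined on $M\setminus W_0$ for all $s\geq0$. Call a compact domain $W\supset W_0$ with smooth boundary \textbf{admissible} if $V$ points out of $W$ along $\partial W$.

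The pair $(M,L)$ is \textbf{convex at infinity} if there are such data with $c=1$ for which every compact set lies in an admissible domain. It is \textbf{cylindrical at infinity} if there are such data with $c=0$ for which $M\setminus W_0=\bigcup_{s>0}\varphi_s(\partial W_0)$.
\end{df}

In this section all almost complex structures are compatible with $\omega$ along $L$. The convex combinations of Section~\ref{secConv} preserve this condition.

We localize the definition of boundedness. Say that $J$ is \textbf{$K$-bounded at $x$} if the closed unit ball about $x$ is compact, the bounds on the tensors and on the injectivity radius hold at $x$, and, in case $x\in L$, the distance inequality holds for $x$ and all $y\in L$. This depends only on the geometry of the closed unit ball about $x$. It holds for all $x$ if and only if $J$ is $K$-bounded. It is preserved when lengths are multiplied by a factor $\lambda\geq1$.

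Moreover, a $K'$-bounded geometry becomes $2$-bounded once $\lambda\geq\lambda(K')$. This is clear for the tensors and the injectivity radius. For the distance inequality, let $x,y\in L$ be close in $M$. They are then close in $L$. A minimizing geodesic of $L$ between them is a short curve in $M$ with curvature at most $K'$, so its length is at most $2d_M(x,y)$. After scaling, this applies whenever $d_M(x,y)<1/2$, as required.

Let $W$ be admissible. Say that $J$ is \textbf{collared} at $W$ if it is invariant under the flow on a collar
\[
C=\bigcup_{|s|\leq a}\varphi_s(\partial W)
\]
which contains the closed $2$-neighborhood of $\partial W$ with respect to $g_J$. For such a $J$ and for $T\geq0$, define $J^T$ as follows. On $W\cup C$ it equals $J$. On $\bigcup_{-a\leq s\leq T+a}\varphi_s(\partial W)$ it is invariant under the flow. On $\varphi_T(M\setminus W)$ it equals $(\varphi_T)_*J$. These three sets cover $M$, the definitions agree on overlaps, and $J^T$ depends continuously on $J$ and $T$.

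\begin{lm}\label{lmStretch}
Let $J$ be collared at $W$.
\begin{enumerate}
\item\label{stA} If $J$ is $K$-bounded, then so is $J^T$ for all $T\geq0$.
\item\label{stB} Suppose $c=1$. If $J$ is $K'$-bounded, and is $K$-bounded at all points of $W$, then $J^T$ is $K$-bounded for all $T\geq T(K')$.
\end{enumerate}
\end{lm}
\begin{proof}
The map $\varphi_s$ preserves $L$. Wherever it takes $J$ to $J^T$, it multiplies lengths by $e^{cs/2}\geq1$. For $x\in W$, the unit balls about $x$ for $J$ and $J^T$ are the same. For $x\in\partial W$ and $0\leq s\leq T$, the map $\varphi_s$ takes $J$ to $J^T$ on the unit ball about $x$. For $x\notin W$, the same is true of $\varphi_T$. Every point of $M$ arises from one of these three cases. Both claims now follow from the scaling properties above.
\end{proof}

\subsection{The contraction}
\begin{proof}[Proof of Theorem~\ref{tmConvex}]
We first note how to create a collar. Let $W''$ be admissible. Choose a compatible structure on $TM|_{\partial W''}$ and transport it by the flow over $\bigcup_{0\leq s\leq2a}\varphi_s(\partial W'')$. For $a$ large, any extension of it to $M$ is collared at the domain bounded by $\varphi_a(\partial W'')$. By a convex combination, any bounded family can be deformed so as to agree with a given structure on a given compact set. This homotopy is supported in a compact subset of $M$, so it is bounded, though possibly with a larger constant.

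Let $(J_p)$ be a bounded family. By the preceding paragraph, we may assume that it is collared at an admissible domain $W$, with collar $C$, and that it does not depend on $p$ on $W\cup C$. Fix $K$ such that it is $K$-bounded.

In the cylindrical case, consider the homotopy $J_p^T$, $T\in[0,\infty)$. It is $K$-bounded by Lemma~\ref{lmStretch}\ref{stA}. On each compact set it is independent of $T$ and $p$ for large $T$. So it extends continuously to $T=\infty$, where it is a single $K$-bounded structure.

In the convex case, let $Z$ be any compact set. Choose an admissible $W''$ containing $Z\cup W\cup C$ in its interior. As in the first paragraph, there are an admissible domain $W'\supset W''$ and a homotopy $(J_{p,t})_{t\in[0,1]}$ starting at $(J_p)$ with the following properties. The homotopy is constant on $W\cup C$ and is $K'$-bounded for some $K'$. The structures $J_{p,1}$ are collared at $W'$, and do not depend on $p$ on the union of $W'$ and its collar.

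Stretch at $W$, with $T=T(K')$. That is, first follow the homotopy $J_p^{s}$, $0\leq s\leq T$, and then the homotopy $J_{p,t}^T$, $0\leq t\leq1$. By Lemma~\ref{lmStretch}, both are $K$-bounded with the original constant $K$. Both are constant on $W\cup C$. The final family is collared at the domain bounded by $\varphi_T(\partial W')$, which contains $Z\cup W\cup C$. It does not depend on $p$ on this domain and its collar.

So we may repeat the construction, letting $Z$ run through an exhaustion of $M$. Perform the $l$th step during the time interval $[1-2^{1-l},1-2^{-l}]$. The resulting homotopy is $K$-bounded, and on each compact set it is eventually constant and independent of $p$. Hence it extends continuously to time $1$, where it is a single structure. This structure is $K$-bounded, because the unit ball about any given point is eventually left unchanged.
\end{proof}

\end{document}
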